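\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Monge--Amp\`ere Equations without Uniform Convexity]{Boundary Caps and Optimal Global Regularity for Degenerate Monge--Amp\`ere Equations without Uniform Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal global H\"older exponent of the gradient for convex solutions of $\det D^2u=M(-u)^p$, $p\ge0$, with zero boundary values on every smooth bounded convex domain in $\R^n$. No condition is imposed on the curvature of the boundary. The exponent is an explicit function of $n$, $p$ and the decay rate of the boundary caps, and it comes with a pointwise Hessian bound. Solutions are globally $C^{1,1}$ on all such domains when $p>2n-2$, and Monge--Amp\`ere eigenfunctions are globally $C^{1,1}$ on all analytic convex domains in the plane. For arbitrary right-hand sides, we characterize $C^{1,\alpha}$ regularity at the boundary by a Carleson-type condition, exactly on domains of finite type and up to the endpoint in general. Examples show that the endpoint can fail and that $C^{1,1}$ cannot be improved to $C^2$.
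\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper studies how much of the global regularity theory for the Monge--Amp\`ere equation survives when the curvature of the boundary is allowed to vanish. Our starting point is Le's recent work \cite{Le26} on the problem
\begin{equation}\label{MA}
\det D^2u=M(-u)^p\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om.
\end{equation}
Here $\Om\subset\R^n$ ($n\ge2$) is a bounded convex domain, $M>0$, $p\ge0$, and $u\in C(\overline\Om)\cap C^\infty(\Om)$ is convex and nonzero. The case $p=0$ is the classical Dirichlet problem. The case $p=n$ is the Monge--Amp\`ere eigenvalue problem, whose solution is unique up to a positive factor \cite{Li,Le18}.

\medskip
On smooth \emph{uniformly} convex domains the theory is well developed. For $p=0$, solutions are smooth up to the boundary by Caffarelli--Nirenberg--Spruck \cite{CNS} and Krylov \cite{Kr}. Lions \cite{Li} proved that the eigenfunctions are in $C^{1,1}(\overline\Om)$, and higher regularity for $p>0$ is due to Hong--Huang--Wang \cite{HHW}, Savin \cite{S2} and Le--Savin \cite{LS}. For general degenerate right-hand sides, global $C^{1,1}$ estimates were obtained by Guan \cite{Gu} and Guan--Trudinger--Wang \cite{GTW}. Global $C^{1,\alpha}$ estimates for other classes of right-hand sides appear in \cite{CTW,SZ}. All of these results use a positive lower bound for the curvature of $\p\Om$, or a quadratic separation of the boundary data.

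\medskip
Much less is known without such a bound. H\"older estimates for $u$ itself that reflect the convexity of the domain are given in \cite{JLT}. Han--Liu--Zhou \cite{HLZ} proved global H\"older gradient estimates in the plane, on certain strictly convex domains and for doubling right-hand sides. On arbitrary convex domains and for $p>n-2$, Le proved that $u$ is Lipschitz \cite{Le25} and that $D^2u\in L^{1+\e}(\Om)$ for $\e<\min\{(p-n+2)/n,1\}$ \cite{Le26}. He identified two obstructions to better estimates: corners and flat faces. Corners rule out both $C^1(\overline\Om)$ and $W^{2,2}(\Om)$. This leaves open what happens on a smooth domain, where the only obstruction is flatness, which may vary arbitrarily from point to point and from direction to direction. We answer this question in the scale $C^{1,\alpha}$, $0<\alpha\le1$, apart from endpoint cases.

\subsection{The main results}
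From now on, $\Om$ is a bounded convex domain with $C^\infty$ boundary, and $d(x)=\dist(x,\p\Om)$. Given $x_0\in\p\Om$, we call orthonormal coordinates $x=(x',x_n)$ \emph{adapted at $x_0$} if $x_0=0$ and $\Om\subset\{x_n>0\}$. In these coordinates, let
\[
\gamma(x')=\inf\{s:(x',s)\in\overline\Om\}\in[0,\infty],\qquad
\Gamma_{x_0}(h)=\{x'\in\R^{n-1}:\gamma(x')\le h\}.
\]
Thus $\Gamma_{x_0}(h)$ is the projection of the cap $\overline\Om\cap\{x_n\le h\}$ onto the tangent plane. We write $|\Gamma_{x_0}(h)|$ for its $(n-1)$-dimensional volume. The \emph{cap exponent} $\vartheta(\Om)$ is the supremum of all $\vartheta$ for which there is a constant $C$ with
\begin{equation}\label{cap}
|\Gamma_{x_0}(h)|\le Ch^{\vartheta}\qquad\text{for all }x_0\in\p\Om\text{ and }0<h<1.
\end{equation}
It lies in $[0,(n-1)/2]$. It equals $(n-1)/2$ if $\Om$ is uniformly convex, and $0$ if $\p\Om$ has a flat facet.

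We say that $\Om$ is of \emph{finite type} if $\gamma(x')\ge c|x'|^k$ for some $c>0$ and some integer $k$, both independent of $x_0$. Equivalently, no tangent line has contact of infinite order with $\p\Om$. Analytic domains are of finite type, and finite type implies $\vartheta(\Om)>0$.

\begin{thm}[Optimal global regularity]\label{main}
Let $p\ge0$, let $u$ solve \eqref{MA}, and let $0<\alpha\le1$. Set
\[
\beta_*=\frac{p+2}{n-2\vartheta(\Om)}-1.
\]
\begin{enumerate}
\item[(i)] If $\alpha<\beta_*$, then $u\in C^{1,\alpha}(\overline\Om)$ and
\begin{equation}\label{hess}
\|D^2u\|\le C(n,p,\alpha,\Om)\,\|u\|_{L^\infty(\Om)}\,d^{\,\alpha-1}\quad\text{in }\Om.
\end{equation}
In particular, $u\in C^{1,1}(\overline\Om)$ if $\beta_*>1$. This holds on every $\Om$ when $p>2n-2$.
\item[(ii)] If $\alpha>\beta_*$, then $u\notin C^{1,\alpha}(\overline\Om)$.
\item[(iii)] If $\Om$ is of finite type and $\alpha<1$, then $u\in C^{1,\alpha}(\overline\Om)$ if and only if \eqref{cap} holds with
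\[
\vartheta=\vartheta_\alpha:=\frac n2-\frac{p+2}{2(1+\alpha)}.
\]
In that case \eqref{hess} holds.
\end{enumerate}
\end{thm}

For example, the solution of $\det D^2u=1$ on $\{x_1^4+x_2^4<1\}$ is globally $C^{1,1/3}$ and no better. The choice $p=n$ gives the following.

\begin{cor}[Monge--Amp\`ere eigenfunctions]\label{cor}
Let $u$ be a Monge--Amp\`ere eigenfunction of $\Om$. Then $u\in C^{1,\alpha}(\overline\Om)$ for all $\alpha<2/n$, and $u\in W^{2,q}(\Om)$ for all $q<n/(n-2)$ (all finite $q$ if $n=2$). Moreover, $u\in C^{1,1}(\overline\Om)$ if $\vartheta(\Om)>(n-2)/4$, and $u\notin C^{1,1}(\overline\Om)$ if $\vartheta(\Om)<(n-2)/4$. In particular, $u\in C^{1,1}(\overline\Om)$ on every planar domain of finite type.
\end{cor}

Behind Theorem~\ref{main} is a criterion that involves no equation. Let $u\in C(\overline\Om)$ be any convex function vanishing on $\p\Om$, and let $\mu$ be its Monge--Amp\`ere measure. We say that $u$ is \emph{$C^{1,\alpha}$ at the boundary} if for each $x_0\in\p\Om$ there is an affine function $\ell$ with $|u(x)-\ell(x)|\le C|x-x_0|^{1+\alpha}$ in $\overline\Om$, where $C$ is independent of $x_0$. In adapted coordinates, define the boxes
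\[
Q_{x_0}(t,h)=\{x\in\Om: x_n<t,\ x'\in\Gamma_{x_0}(h)\},
\]
and consider the Carleson-type condition
\begin{equation}
t\,|\Gamma_{x_0}(t^{1+\alpha})|\ \mu\big(Q_{x_0}(t,t^{1+\alpha})\big)\le Ct^{n(1+\alpha)}\qquad\text{for all }x_0\in\p\Om,\ 0<t<1.
\tag{$\mathrm C_\alpha$}
\end{equation}
We write $(\mathrm C_{1+})$ for $(\mathrm C_1)$ with the right-hand side improved to $Ct^{2n+\e}$ for some $\e>0$.

\begin{thm}[Carleson criterion]\label{carleson}
Let $u$ and $\mu$ be as above, and let $0<\alpha'<\alpha<1$.
\begin{enumerate}
\item[(i)] If $\Om$ is of finite type, then $u$ is $C^{1,\alpha}$ at the boundary if and only if $(\mathrm C_\alpha)$ holds.
\item[(ii)] On every $\Om$, condition $(\mathrm C_\alpha)$ implies that $u$ is $C^{1,\alpha'}$ at the boundary. Conversely, if $u$ is $C^{1,\alpha}$ at the boundary, then $(\mathrm C_{\alpha'})$ holds.
\item[(iii)] On every $\Om$, condition $(\mathrm C_{1+})$ implies that $u$ is $C^{1,1}$ at the boundary.
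\end{enumerate}
\end{thm}

No lower bound or doubling property of $\mu$ is assumed. When $\mu$ has a regular density, the estimates become global. Part (ii) of the next theorem is a counterpart of Guan's theorem \cite{Gu} on domains that are not uniformly convex.

\begin{thm}[General degenerate right-hand sides]\label{general}
Let $u\in C(\overline\Om)$ be the Aleksandrov solution of $\det D^2u=g\ge0$ in $\Om$ with $u=0$ on $\p\Om$.
\begin{enumerate}
\item[(i)] Let $\Om$ be of finite type, $0<\alpha<1$, and $g^{1/n}\in C^{1,\alpha}(\overline\Om)$. Then $u\in C^{1,\alpha}(\overline\Om)$ if and only if $g\,dx$ satisfies $(\mathrm C_\alpha)$.
\item[(ii)] Let $g^{1/(n-1)}$ be the restriction of a nonnegative function in $C^{1,1}(\R^n)$. If $g\,dx$ satisfies $(\mathrm C_{1+})$, then $u\in C^{1,1}(\overline\Om)$.
\end{enumerate}
Condition $(\mathrm C_{1+})$ holds on every $\Om$ if $g\le Cd^{q}$ with $q>2n-2$, and on domains of finite type if $g\le Cd^{2n-2}$.
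\end{thm}

Our last result shows that the endpoint can fail outside finite type, and that the smoothness theorem of \cite{LS} does not extend to our setting.

\begin{prop}[Two obstructions]\label{obs}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $\p\Om$ contains a nonempty open subset of a hyperplane and that $n-2<p\le2n-2$. Then the solution of \eqref{MA} is not in $C^{1,\beta_*}(\overline\Om)$, where now $\beta_*=(p-n+2)/n$. In particular, the eigenfunction of a smooth planar domain with a flat side has unbounded Hessian.
\item[(ii)] For each $n\ge3$, there is a smooth bounded convex domain whose eigenfunction belongs to $C^{1,1}(\overline\Om)$ but not to $C^2(\overline\Om)$.
\end{enumerate}
\end{prop}

\begin{rem}
We do not decide in general whether $u\in C^{1,1}(\overline\Om)$ when $\beta_*=1$. This borderline contains both the smooth solutions of \cite{CNS,Kr} and the unbounded Hessians of Proposition~\ref{obs}(i). We also treat only zero boundary values.
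\end{rem}

\subsection{Ideas of the proofs}
We use the directional marginal function of \cite{Le26}, which is the minimum $f_\nu(t)$ of $u$ on the slice at distance $t$ from the supporting plane with outer normal $\nu$. For $p>n-2$, it is shown in \cite[Lemma~3.3]{Le26} that
\[
f_\nu(t)=-a_\nu t+O(t^{1+\beta}),\qquad\beta=(p-n+2)/n.
\]
This does not say where the minimum is attained. The minimizer can drift tangentially, and a fast drift makes the normal second derivative large.

The new observation is that the marginal estimates in three nearby directions, combined with convexity, give a one-sided bound for the second differences of $1/a_\nu$. Up to Lipschitz regularity, a one-sided bound is as good as a two-sided one. We thus obtain continuity of $a_\nu$ in the geometry of the caps, and from it the inequalities
\[
c\gamma(x')-Cx_n^{1+\alpha}\le u+a_\nu x_n\le C\big(\gamma(x')+x_n^{1+\alpha}\big).
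\]
They play the role of Savin's localization theorems \cite{S1,S2}. They confine the boundary sections to the boxes $Q_{x_0}$, where Aleksandrov's estimate improves the marginal exponent. Iteration gives the sharp exponent. The Hessian bound then follows from a lower bound for the width of the maximal interior sections.

The geometry of caps on convex hypersurfaces of finite type, and its study through Taylor polynomials, goes back to Bruna--Nagel--Wainger \cite{BNW}.

\medskip\noindent
{\bf Notation.} We write $\nu_y$ for the outer unit normal at $y\in\p\Om$. For a unit vector $\nu$, the distance from $x\in\overline\Om$ to the supporting plane with outer normal $\nu$ is
\[
d_\nu(x)=\max_{y\in\overline\Om}y\cdot\nu-x\cdot\nu.
\]
The subdifferential of $u$ is $\p u$. We drop the subscript $x_0$ from $\Gamma$ and $Q$. Constants $c,C>0$ never depend on the boundary point or on the scale.

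\medskip
Section~\ref{sec2} collects geometric preliminaries, and Section~\ref{sec3} proves the localization inequalities. Theorems~\ref{carleson} and~\ref{general} are proved in Section~\ref{sec4}, Theorem~\ref{main} in Section~\ref{sec5}, and Proposition~\ref{obs} in Section~\ref{sec6}.

\section{Normalization and the geometry of caps}\label{sec2}

Throughout, $u\in C(\overline\Om)$ is convex, vanishes on $\p\Om$, and is normalized by $\min u=u(x_*)=-1$.

\subsection{Classical estimates}
We use the following facts; see \cite{Fi}. Let $D$ be a bounded convex domain, and let $w\in C(\overline D)$ be convex with Monge--Amp\`ere measure $\mu_w$.
\begin{enumerate}
\item[(A)] If $w=0$ on $\p D$, then
\[
\max|w|^n\le C_n|D|\,\mu_w(D),\qquad |w(x)|^n\le C_n(\diam D)^{n-1}\dist(x,\p D)\,\mu_w(D).
\]
\item[(B)] If $0\le w\le h$ and $\det D^2w\ge\lambda$ in $D$, then $\lambda|D|^2\le C_nh^n$.
\item[(C)] (Caffarelli \cite{Ca}) Suppose that $w$ is constant on $\p D$ and that $\det D^2w$ is Lipschitz and lies between two positive constants. Then $D^2w$ is bounded on each compact subset of $D$. The bound depends only on $n$, these data, the inradius and diameter of $D$, and the distance of the subset to $\p D$.
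\end{enumerate}

\subsection{Caps of a smooth convex domain}
Let $r_0\in(0,1)$ be such that $\Om$ contains a ball of radius $r_0$ tangent at each boundary point. Comparison with this ball gives
\begin{equation}\label{ball}
d_\nu(y)\ge\tfrac{r_0}2|\nu-\nu_y|^2\qquad\text{for all }y\in\p\Om,\ |\nu|=1.
\end{equation}
Work in adapted coordinates. By \eqref{ball}, the normal at $(x',\gamma(x'))$ is nearly vertical when $x'\in\Gamma(h_0)$ and $h_0$ is small. Hence $\gamma$ is smooth, with uniformly bounded derivatives, in a ball $B_{r_1}(x')$ of fixed radius. Also, $(x',s)\in\Om$ for $\gamma(x')<s<\gamma(x')+r_0$. Finally, $\gamma(x')\le C|x'|^2$ near $0$, so $\Gamma(h)\supset B_{c\sqrt h}$.

Let $\gamma^*(\zeta)=\sup_{x'}\{\zeta\cdot x'-\gamma(x')\}\ge0$ be the Legendre transform of $\gamma$. The interior ball gives $\gamma^*(\zeta)\ge r_0(\sqrt{1+|\zeta|^2}-1)$, so
\begin{equation}\label{zeta}
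|\zeta|^2\le C\gamma^*(\zeta)\qquad\text{if }\gamma^*(\zeta)\le1.
\end{equation}
If $h<\gamma(x')<\infty$, then $hx'/\gamma(x')\in\Gamma(h)$ by convexity. It follows that
\begin{equation}\label{dual}
\zeta\cdot x'\le h\ \text{ for all }x'\in\Gamma(h)\quad\Longrightarrow\quad\gamma^*(\zeta)\le h.
\end{equation}

We call $\sigma$ \emph{admissible} if $0<\sigma<1/2$, or if $\sigma=0$ and $\Om$ is of finite type. The smoothness of $\p\Om$ beyond $C^2$ enters only through the next lemma.

\begin{lem}[Growth of caps]\label{growth}
Let $\sigma$ be admissible. There are $c,C$, depending on $\Om$ and $\sigma$, with the following properties.
\begin{enumerate}
\item[(i)] If $|\lambda|\ge1$ and $\lambda^2\gamma^*(\zeta)\le\delta\le1$, then $\gamma^*(\lambda\zeta)\le C\delta^{1-\sigma}$.
\item[(ii)] If $0<h\le h_0$, then $\Gamma(h)+ch^\sigma(\Gamma(h)-\Gamma(h))\subset\Gamma(Ch)$.
\end{enumerate}
\end{lem}

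\begin{proof}
Fix an integer $k\ge1/\sigma$ if $\sigma>0$. If $\sigma=0$, let $k$ be as in the definition of finite type.

(i) For $|y|\le r_1$, the function $s\mapsto\gamma(sy)$ takes values in $[0,\gamma(y)]$ on $[0,1]$. Its Taylor polynomial of degree $k-1$ at $0$ is therefore bounded on $[0,1]$ by $C(\gamma(y)+|y|^k)$, and so are its coefficients. The first two coefficients vanish. Hence
\begin{equation}\label{taylor}
\gamma(sy)\le Cs^2(\gamma(y)+|y|^k)\qquad\text{for }|s|\le1.
\end{equation}
We may assume $\delta>0$. Take any $x'$ with $\gamma(x')<\infty$, and put $y=\tau x'$, where $\tau=c\delta^\sigma$. Then $|y|^k\le\delta$ if $\sigma>0$, and $|y|^k\le C\gamma(y)$ if $\sigma=0$. In both cases \eqref{taylor} gives $\gamma(sy)\le C_1s^2(\gamma(y)+\delta)$ with $C_1\ge1$. Insert this into $s\,\zeta\cdot y\le\gamma^*(\zeta)+\gamma(sy)$ with $s=1/(C_1\lambda)$, and multiply by $C_1\lambda^2$. We obtain
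\[
\lambda\zeta\cdot y\le C_1\delta+\gamma(y)+\delta.
\]
Since $\gamma(y)\le\tau\gamma(x')$, division by $\tau$ yields $\lambda\zeta\cdot x'-\gamma(x')\le C\delta^{1-\sigma}$.

(ii) Let $x',z'\in\Gamma(h)$ and $e=2ch^\sigma(z'-x')$. For small $c$ we have $|e|\le r_1$ and $|e|^k\le Ch$; when $\sigma=0$, this uses $\diam\Gamma(h)\le Ch^{1/k}$. The function $s\mapsto\gamma(x'+se)$ takes values in $[0,h]$ on $[0,1]$. The same Taylor argument gives $x'\pm e\in\Gamma(Ch)$. Now average $x'+e_1$ and $x'-e_2$, where $e_1,e_2$ come from two points $z_1',z_2'$ of $\Gamma(h)$.
\end{proof}

\subsection{Directional marginal functions}
As in \cite{Le26}, set
\[
f_\nu(t)=\min\{u(x):x\in\overline\Om,\ d_\nu(x)=t\},\qquad a_\nu=-\lim_{t\to0^+}f_\nu(t)/t.
\]
The function $f_\nu$ is convex and $f_\nu(0)=0$. Comparing with the segment from a supporting point to $x_*$, we get
\begin{equation}\label{fbasic}
f_\nu(t)\le-\frac t{\diam\Om}\quad\text{for }0\le t\le d_\nu(x_*),\qquad a_\nu\ge\frac1{\diam\Om},\qquad u\ge-a_\nu d_\nu.
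\end{equation}
If $a_\nu\le L$ for all $\nu$, then $|u|\le Ld$. In that case $u$ is $L$-Lipschitz and $d_\nu(x_*)\ge1/L$.

Suppose that $x\in\Om$, $u(x)>-1$, and $\nu$ is the direction of a subgradient of $u$ at $x$. Then $x$ minimizes $u$ on its slice, and $d_\nu(x)<d_\nu(x_*)$. Hence
\begin{equation}\label{onslice}
u(x)=f_\nu(d_\nu(x)),\qquad d_\nu(x)\le(\diam\Om)\,|u(x)|.
\end{equation}

For $\beta>0$, the \emph{marginal estimate} is the statement that, for some $L$ and some $K\ge1$,
\begin{equation}
a_\nu\le L,\qquad f_\nu(t)+a_\nu t\le Kt^{1+\beta}\qquad\text{for all $\nu$ and $t$}.
\tag{$\mathrm M_\beta$}
\end{equation}

To prove such estimates, take coordinates adapted at a point with normal $\nu$, let $0<t\le t_0:=r_0/2$, and put
\[
D_t=\Big\{x\in\Om:u(x)<\frac{f_\nu(2t)}{2t}\,x_n\Big\}.
\]
By the convexity of $f_\nu$, the set $D_t$ lies in $\{x_n<2t\}$. The defining inequality becomes an equality on $\p D_t$, so (A) gives
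\begin{equation}\label{alex}
\tfrac12f_\nu(2t)-f_\nu(t)\le C\big(|D_t|\,\mu(D_t)\big)^{1/n}.
\end{equation}
If $a_\nu<\infty$, we also have
\begin{equation}\label{onD}
u+a_\nu x_n\le f_\nu(2t)+2a_\nu t\quad\text{in }D_t.
\end{equation}

Suppose that the left-hand side of \eqref{alex} is at most $At^{1+b}$ for all $\nu$ and all $t\le t_0$, where $A\ge1$. Sum the increments of $f_\nu(t)/t$ over dyadic scales. If $b<0$, we get $|u|\le CAd^{1+b}$. If $b>0$, we get $a_\nu\le CA$ and $(\mathrm M_b)$ with $K=CA$, where $C$ is uniform for $b$ in compact subsets of $(0,\infty)$. We refer to this step as \emph{dyadic summation}.

\section{From marginal functions to boundary localization}\label{sec3}

In this section we assume $(\mathrm M_\beta)$ and use no equation. Fix an admissible $\sigma$ such that $\theta_0:=(1-\sigma)\beta/(1+\beta)\ne1/2$, and set
\begin{equation}\label{theta}
\theta=\min\{\theta_0,\tfrac12\},\qquad\hat\beta=\frac\theta{1-\theta},\qquad K_1=K^{1/(1+\beta)}.
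\end{equation}
Then $\hat\beta\le\min\{\beta,1\}$. If $\beta<1$, then $\hat\beta\to\beta$ as $\sigma\to0$, with equality for $\sigma=0$. If $\beta>1$ and $\sigma$ is small, then $\hat\beta=1$.

Constants in this section depend on $n,\Om,L,\sigma,\beta$, but not on $K$. For $\sigma=0$ they are uniform for $\beta$ in compact subsets of $(0,1)$.

\subsection{Continuity of the boundary slope}
In adapted coordinates, define for $\zeta\in\R^{n-1}$
\[
\nu(\zeta)=\frac{(\zeta,-1)}{\sqrt{1+|\zeta|^2}},\qquad
G(\zeta)=\frac{\sqrt{1+|\zeta|^2}}{a_{\nu(\zeta)}},\qquad
\ell_\zeta(x)=\gamma^*(\zeta)+x_n-\zeta\cdot x'.
\]
Then $\ell_\zeta=\sqrt{1+|\zeta|^2}\,d_{\nu(\zeta)}$. By \eqref{fbasic}, we have $c\le G\le C$ for $|\zeta|\le1$, and
\begin{equation}\label{Gu}
G(\zeta)|u|\le\ell_\zeta\quad\text{in }\overline\Om.
\end{equation}

\begin{lem}[Continuity of the slope]\label{slope}
There is $\delta_0>0$ such that
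\begin{equation}\label{Gcont}
|G(\lambda\zeta)-G(0)|\le CK_1\delta^\theta\qquad\text{if }|\lambda|\ge1\text{ and }\lambda^2\gamma^*(\zeta)\le\delta\le\delta_0.
\end{equation}
Consequently, for every $y\in\p\Om$ and every unit vector $\nu$,
\begin{equation}\label{acont}
|a_\nu-a_{\nu_y}|\le CK_1d_\nu(y)^\theta.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: a one-sided bound for second differences.} Let $|\zeta_\pm|\le1$ and $\gamma^*(\zeta_\pm)\le\eta$, and let $\bar\zeta$ be the midpoint of $\zeta_\pm$. We claim that
\begin{equation}\label{second}
G(\zeta_+)+G(\zeta_-)-2G(\bar\zeta)\le CK_1\eta^{\beta/(1+\beta)}.
\end{equation}
For $0<t\le1/L$, let $x$ be a point realizing $f_{\nu(\bar\zeta)}(t)$. By $(\mathrm M_\beta)$ and \eqref{fbasic},
\[
\ell_{\bar\zeta}(x)\le G(\bar\zeta)|u(x)|+CKt^{1+\beta},\qquad|u(x)|\ge ct.
\]
The function $\ell_{\zeta_+}+\ell_{\zeta_-}-2\ell_{\bar\zeta}$ is constant and at most $2\eta$. Hence \eqref{Gu} gives
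\[
\big(G(\zeta_+)+G(\zeta_-)\big)|u(x)|\le2\ell_{\bar\zeta}(x)+2\eta\le2G(\bar\zeta)|u(x)|+CKt^{1+\beta}+2\eta.
\]
So the left-hand side of \eqref{second} is at most $C(Kt^\beta+\eta/t)$. Choose $t=(\eta/K)^{1/(1+\beta)}$. If this value exceeds $1/L$, then the right-hand side of \eqref{second} is bounded below, and the claim is trivial.

\medskip\noindent
\emph{Step 2: summation.} Let $J$ be the least integer with $4^J\delta>\delta_0$. If $\delta_0$ is small, then \eqref{zeta} and Lemma~\ref{growth}(i) give, for $0\le j\le J$,
\[
|2^j\lambda\zeta|\le1,\qquad\gamma^*(\pm2^j\lambda\zeta)\le C(4^j\delta)^{1-\sigma}.
\]
Put $G_j=G(0)-G(2^j\lambda\zeta)$. For $j<J$, applying \eqref{second} to the points $0$ and $2^{j+1}\lambda\zeta$ gives
\[
G_j\le\tfrac12G_{j+1}+CK_1(4^j\delta)^{\theta_0}.
\]
Since $G_J\le C$ and $2^{-J}\le C\sqrt\delta$, we obtain
\[
G(0)-G(\lambda\zeta)\le C\sqrt\delta+CK_1\sum_{j<J}2^{-j}(4^j\delta)^{\theta_0}\le CK_1\delta^\theta.
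\]
Here the sum is controlled by its first term if $\theta_0<1/2$, and by its last term if $\theta_0>1/2$. The same bound holds with $-\lambda$ in place of $\lambda$. Now \eqref{second}, applied to $\pm\lambda\zeta$, gives
\[
G(\lambda\zeta)-G(0)\le G(0)-G(-\lambda\zeta)+CK_1\delta^{\theta_0}\le CK_1\delta^\theta.
\]
This proves \eqref{Gcont}.

It suffices to prove \eqref{acont} when $d_\nu(y)$ is small. In coordinates adapted at $y$, \eqref{ball} shows that $\nu=\nu(\zeta)$ with $|\zeta|^2\le Cd_\nu(y)$ and $\gamma^*(\zeta)\le2d_\nu(y)$. Apply \eqref{Gcont} with $\lambda=1$.
\end{proof}

\subsection{The localization inequalities}

\begin{prop}[Boundary localization]\label{local}
In coordinates adapted at $x_0\in\p\Om$, let $a=a_{\nu_{x_0}}$ and $v=u+ax_n\ge0$. Then
\begin{equation}\label{loc}
c\gamma(x')-CKx_n^{1+\hat\beta}\le v(x)\le C\big(\gamma(x')+Kx_n^{1+\hat\beta}\big)\quad\text{in }\overline\Om.
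\end{equation}
In particular, $u$ is $C^{1,\hat\beta}$ at the boundary.
\end{prop}

\begin{proof}
Let $x\in\Om$ and $\nu_0=-e_n$. Write
\[
y=(x',\gamma(x'))\in\p\Om,\qquad\eta=\gamma(x')=d_{\nu_0}(y),\qquad s=x_n-\eta.
\]
We use \eqref{acont} at the point $y$. We also use Young's inequality in the form
\begin{equation}\label{young}
K_1\tau^\theta x_n\le\e\tau+C_\e Kx_n^{1+\hat\beta}\qquad(\tau\ge0).
\end{equation}
Since $u(x)\ge-a_{\nu_y}d_{\nu_y}(x)\ge-a_{\nu_y}s$, we have
\begin{equation}\label{below}
v(x)\ge a\eta+(a-a_{\nu_y})s\ge a\eta-CK_1\eta^\theta s.
\end{equation}
Together with \eqref{young}, this proves the lower bound.

For the upper bound we may assume that $x_n$ is small, because $v\le Lx_n$. Let $\nu$ be the direction of a subgradient of $u$ at $x$, and put $r=d_\nu(x)$ and $\delta=d_\nu(y)$. By \eqref{onslice}, we have $u(x)=f_\nu(r)$ and $r\le Cx_n$. Comparing both $\nu$ and $\nu_0$ with $\nu_y$, we deduce from \eqref{ball} and \eqref{acont} that
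\[
r=\delta+s\,\nu\cdot\nu_0\ge\delta+s-Cs(\delta+\eta),\qquad|a-a_\nu|\le CK_1(\delta^\theta+\eta^\theta).
\]
Therefore
\begin{align*}
v(x)&\le Kr^{1+\beta}-a_\nu r+a(\eta+s)\\
&\le CKx_n^{1+\beta}+C\eta+CK_1(\delta^\theta+\eta^\theta)s-(c-Cs)\delta.
\end{align*}
The upper bound follows from \eqref{young}. The last assertion follows from $\gamma(x')\le C|x'|^2$ near $0$.
\end{proof}

\section{The Carleson criterion and general right-hand sides}\label{sec4}

\subsection{Improvement of the marginal exponent}

\begin{prop}\label{improve}
Let $0<\alpha\le1$ and assume $(\mathrm C_\alpha)$. Then $(\mathrm M_\beta)$ holds in each of the following cases:
\begin{enumerate}
\item[(i)] for every $\beta\in(0,\alpha)$;
\item[(ii)] for $\beta=\alpha$, if $\alpha<1$ and $\Om$ is of finite type;
\item[(iii)] for some $\beta>1$, if $\alpha=1$ and $(\mathrm C_{1+})$ holds.
\end{enumerate}
\end{prop}

\begin{proof}
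Finitely many boxes cover a collar of $\p\Om$, so $\mu(\Om)<\infty$. Hence $(\mathrm C_\alpha)$ holds for all $t>0$, with a larger constant. Put $\kappa=1/(n(1+\alpha))$.

Suppose that for some $b\in[0,\alpha]$ and $A\ge4$, and for all boundary points and all $t\le t_0$,
\begin{equation}\label{inbox}
D_t\subset Q(2t,H),\qquad H=At^{1+b}.
\end{equation}
Then $s:=H^{1/(1+\alpha)}\ge2t$, and $(\mathrm C_\alpha)$ at scale $s$ gives
\begin{equation}\label{boxmass}
|D_t|\,\mu(D_t)\le2t\,|\Gamma(H)|\,\mu(Q(s,H))\le C\,\frac ts\,H^n.
\end{equation}
By \eqref{alex} and dyadic summation, we obtain $(\mathrm M_{b'})$ with
\begin{equation}\label{step}
b'=b+\kappa(\alpha-b),\qquad K=CA^{1-\kappa}.
\end{equation}

Since $\gamma(x')\le x_n$ in $\Om$, the inclusion \eqref{inbox} holds with $b=0$. This gives $(\mathrm M_{\kappa\alpha})$ and fixes the constant $L$. Conversely, suppose that $(\mathrm M_\beta)$ holds for some $\beta<\alpha$. Then \eqref{onD} and the lower bound in \eqref{loc} give \eqref{inbox} with $b=\hat\beta$ and $A=CK$.

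(i) Let $\bar\beta$ be the supremum of the $\beta<\alpha$ for which $(\mathrm M_\beta)$ holds. As $\sigma>0$ is arbitrary, \eqref{step} yields $\bar\beta\ge\bar\beta+\kappa(\alpha-\bar\beta)$. Thus $\bar\beta=\alpha$.

(ii) Take $\sigma=0$, so that $\hat\beta=\beta$. Iterating \eqref{step}, we get marginal estimates whose exponents $\beta^{(j)}$ increase to $\alpha$ and whose constants satisfy $K^{(j+1)}\le C(K^{(j)})^{1-\kappa}$. The constant $C$ does not depend on $j$, because $\beta^{(j)}\in[\kappa\alpha,\alpha]\subset(0,1)$. Hence $K^{(j)}$ is bounded, and we let $j\to\infty$.

(iii) By (i), the inclusion \eqref{inbox} holds for every $b<1$. Under $(\mathrm C_{1+})$, the right-hand side of \eqref{boxmass} improves to $CH^{n+\e/2}$. Choose $b$ with $(1+b)(1+\e/(2n))>2$, and use \eqref{alex} and dyadic summation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{carleson}]
We may assume that $u$ is nonzero and normalized. The sufficiency statements follow from Propositions~\ref{improve} and~\ref{local}. We take $\sigma=0$ in part (i), and $\sigma>0$ small in parts (ii) and (iii).

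Conversely, let $u$ be $C^{1,\alpha}$ at the boundary. In adapted coordinates, the approximating affine function has the form $-ax_n$, and it lies below $u$ by convexity. Therefore, for $t\le r_0$,
\[
-at\le f_\nu(t)\le u(0,t)\le-at+Ct^{1+\alpha}.
\]
So $a=a_\nu$, these slopes are bounded, and $(\mathrm M_\alpha)$ holds. In particular, $u$ is Lipschitz and $\mu(\Om)<\infty$, so it suffices to consider small scales.

Define $\theta$ and $\hat\beta$ by \eqref{theta} with $\beta=\alpha$. Let $s$ be small and $H=s^{1+\hat\beta}$, so that $H^\theta=H/s$. Let $x\in Q(s,H)$ and $q=(q',q_n)\in\p v(x)$. Put
\[
\Delta=cH^\sigma\big(\Gamma(H)-\Gamma(H)\big).
\]
For $e\in\Delta$, Lemma~\ref{growth}(ii) and \eqref{loc} show that $z=(x'+e,2s)$ lies in $\Om$ and that $v(z)\le CH$. Since $v\ge0$, it follows that
\begin{equation}\label{qbound}
q'\cdot e+q_n(2s-x_n)\le CH.
\end{equation}
The choice $e=0$ gives $q_n\le CH/s$. At $y=(x',\gamma(x'))$ we have $v(y)=a\gamma(x')$. Hence convexity and \eqref{below} give
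\[
q_n\ge\frac{v(x)-v(y)}{x_n-y_n}\ge-CH^\theta=-\frac{CH}s.
\]
Returning to \eqref{qbound}, we find that $q'\in CH\Delta^\circ$, where $\Delta^\circ$ is the polar body of $\Delta$. John's lemma gives $|\Delta^\circ|\le C/|\Delta|$. Consequently,
\begin{equation}\label{nec}
s\,|\Gamma(H)|\,\mu(Q(s,H))\le CH^{n-(n-1)\sigma}.
\end{equation}
For $\sigma=0$, this is $(\mathrm C_\alpha)$.

In general, take $\sigma$ so small that $\hat\beta>\alpha'$, and define $t<s$ by $t^{1+\alpha'}=H$. Then $t/s$ is a positive power of $H$, with exponent bounded away from zero as $\sigma\to0$. So $t/s\le H^{(n-1)\sigma}$ for small $\sigma$. Since $Q(t,H)\subset Q(s,H)$, \eqref{nec} implies $(\mathrm C_{\alpha'})$.
\end{proof}

\subsection{From the boundary to the interior}
We compare $u$ with its mollifications. This is a variant of the classical comparison with averages of translates. In part (ii), one large eigenvalue of the Hessian accounts for the exponent $1/(n-1)$, as in \cite{Gu,GTW}.

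\begin{proof}[Proof of Theorem~\ref{general}]
Put $\alpha=1$ in part (ii). By Theorem~\ref{carleson}, we need only show that if $u$ is $C^{1,\alpha}$ at the boundary, then $u\in C^{1,\alpha}(\overline\Om)$.

Let $\rho(\xi)=c_n\exp(-1/(1-|\xi|^2))$ on $B_1$ be the standard mollifier. Let $u_r=\rho_r*u$, which is smooth and convex in $\{d>r\}$. We claim that
\begin{equation}\label{moll}
u_r-u\le Cr^{1+\alpha}\quad\text{in }\{d\ge r\}.
\end{equation}
On $\{d=r\}$ this follows from the regularity at the boundary. Let $N$ be a large constant, and suppose that $u_r-u+\frac N2r^{1+\alpha}|x|^2$ attains its maximum over $\{d\ge r\}$ at an interior point $x$. Put $A=D^2u_r(x)$. Since $g$ is continuous, $u$ is a viscosity solution. Also, $\det D^2u=g$ almost everywhere, and $\det^{1/n}$ is concave. These facts give
\begin{equation}\label{visc}
\det(A+Nr^{1+\alpha}I)\le g(x),\qquad(\det A)^{1/n}\ge(\rho_r*g^{1/n})(x).
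\end{equation}

In part (i), we have $\rho_r*g^{1/n}\ge g^{1/n}-Cr^{1+\alpha}$. By Minkowski's determinant inequality, \eqref{visc} is impossible when $N>C$.

In part (ii), let $\psi=g^{1/(n-1)}$. Its nonnegative extension gives $|D\psi|^2\le C\psi$. If $\psi(x)\ge C_1r^2$ with $C_1$ large, then $|D^2\psi^{(n-1)/n}|\le C\psi(x)^{-1/n}$ in $B_r(x)$. The second inequality in \eqref{visc} then yields
\[
(\det A)^{1/(n-1)}\ge\psi(x)-Cr^2.
\]
This bound is trivial if $\psi(x)<C_1r^2$. Suppose that the largest eigenvalue of $A$ is at least $1$. Minkowski's inequality for the other $n-1$ eigenvalues gives
\[
\det(A+Nr^2I)^{1/(n-1)}\ge(\det A)^{1/(n-1)}+Nr^2>\psi(x)
\]
for large $N$, which contradicts \eqref{visc}. Hence $\Delta u_r(x)\le n$. Subtract from $u$ a supporting affine function at $x$. Then $\xi\cdot Du(x+\xi)\ge u(x+\xi)-u(x)\ge0$, and
\[
\Delta u_r(x)=\frac2{r^2}\int\frac{\rho_r(\xi)\,\xi\cdot Du(x+\xi)}{(1-|\xi/r|^2)^2}\,d\xi\ge\frac2{r^2}\big(u_r(x)-u(x)\big).
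\]
So $u_r(x)-u(x)\le Cr^2$ at the maximum point. This proves \eqref{moll} in both cases.

By convexity, \eqref{moll} shows that $u$ differs from its supporting plane at any $x\in\Om$ by at most $C|z-x|^{1+\alpha}$ at points $z\in B_{d(x)/4}(x)$. The same bound holds for all other $z\in\overline\Om$, by the expansion at the boundary point nearest to $x$. Thus $u\in C^{1,\alpha}(\overline\Om)$.

Finally, if $g\le Cd^q$, then the left-hand side of $(\mathrm C_1)$ is at most $Ct^{q+2}|\Gamma(t^2)|^2$. This gives the last assertion of the theorem.
\end{proof}

\section{The pointwise Hessian estimate}\label{sec5}

Let $u$ solve \eqref{MA}. After normalization, $\det D^2u=m|u|^p$. Applying (A) in $\Om$ and (B) in $\{u<-1/2\}$, we see that $c\le m\le C$.

\subsection{The marginal estimate}

\begin{lem}\label{margin}
Let $0<\alpha\le1$, and suppose that \eqref{cap} holds with some $\vartheta\ge\max\{\vartheta_\alpha,0\}$. Then $(\mathrm C_\alpha)$ holds. If $\alpha=1$ and $\vartheta>\vartheta_1$, then $(\mathrm C_{1+})$ holds.
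\end{lem}

\begin{proof}
We first show that $u$ is Lipschitz. Suppose that $|u|\le Cd^b$ with $0\le b<1$, which is true for $b=0$. Then $|D_t|\le Ct^{1+\vartheta}$ and $\mu(D_t)\le Ct^{pb}|D_t|$. So \eqref{alex} gives
\[
\tfrac12f_\nu(2t)-f_\nu(t)\le Ct^{\phi(b)},\qquad\phi(b)=\frac{2+2\vartheta+pb}n.
\]
We have $\phi(0)>0$, and $\phi(1)>1$ because $\vartheta\ge\vartheta_\alpha$. Hence $\phi(b)\ge b+c$ on $[0,1]$. After finitely many dyadic summations, in which we lower the exponent slightly if it equals $1$, we obtain $|u|\le Ld$.

It follows that $\mu(Q(t,h))\le Ct^{p+1}|\Gamma(h)|$. The left-hand side of $(\mathrm C_\alpha)$ is then at most $Ct^{p+2+2\vartheta(1+\alpha)}$. Since $p+2+2\vartheta_\alpha(1+\alpha)=n(1+\alpha)$, the lemma follows.
\end{proof}

\subsection{The width of interior sections}

\begin{prop}\label{width}
Assume $(\mathrm M_\beta)$, and let $\sigma$ and $\theta$ be as in \eqref{theta}. Then
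\begin{equation}\label{hess2}
\|D^2u\|\le C\Big(1+d^{\,(1+\beta)(1-2\sigma)-2}+d^{\,(1+\beta)(2\theta-1)}\Big)\quad\text{in }\Om,
\end{equation}
where $C$ may now depend on $K$.
\end{prop}

\begin{proof}
By (C), it suffices to consider points $x$ close to $\p\Om$. Choose coordinates adapted at a boundary point whose normal $\nu$ has the direction of $Du(x)$. Write
\[
x=(x',t),\qquad Du(x)=-be_n,\qquad a=a_\nu,\qquad v(y)=u(y)+ay_n.
\]
By \eqref{onslice}, we have $u(x)=f_\nu(t)$ and $d(x)\le t\le Cd(x)$.

The function $w(y)=u(y)+by_n$ is nonnegative on $\p\Om$ and vanishes at $0$. By strict convexity, it attains its minimum only at $x$. Put
\[
h=-w(x)>0,\qquad S=\{y\in\Om:w(y)<0\}.
\]
Since $-b$ is a subgradient of $f_\nu$ at $t$, we have
\[
h\le(a-b)t\le f_\nu(2t)+2at.
\]
Hence $b\le L$, and both $h$ and $v(x)$ are at most $H:=K(2t)^{1+\beta}$. Let $W$ be the minimal width of $S$.

\medskip\noindent
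\emph{Step 1: $\|D^2u(x)\|\le Ch/W^2$.} Let $T$ be an affine map with $B_1\subset TS\subset B_n$. Its linear part has norm at most $C/W$. The function $\tilde w=h^{-1}w\circ T^{-1}$ solves
\[
\det D^2\tilde w=\Lambda\varphi^p\quad\text{in }TS,\qquad\varphi=\frac{|u|\circ T^{-1}}{\sup_S|u|},
\]
for some constant $\Lambda>0$. The function $\varphi$ is concave and positive, with supremum $1$. So it is bounded below and Lipschitz on sets at a fixed distance from $\p(TS)$.

Now (B) in $B_{1/2}$ gives $\Lambda\le C$. Then (A) shows that $\Lambda\ge c$ and that $\{\tilde w<-1/2\}$ stays at distance at least $c$ from $\p(TS)$. It also shows that $Tx$ stays at distance at least $c$ from the boundary of $\{\tilde w<-1/2\}$. Applying (C) in this set, we get $\|D^2\tilde w(Tx)\|\le C$. This proves Step 1.

\medskip\noindent
\emph{Step 2: a lower bound for $W$.} Let $\xi=(\xi',\xi_n)$ be a unit vector in whose direction $S$ has width $W$. On the cap $\overline\Om\cap\{y_n\le h\}$ we have $w\le Lh$. By convexity, $\overline S$ contains the point $x+(y-x)/(L+1)$ for every $y$ in this cap. Thus $|\xi\cdot(y-x)|\le CW$ on the cap. Comparing with $y=0$ and $y=(0,h)$, we obtain
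\begin{equation}\label{W1}
|\xi\cdot x|\le C_2W,\qquad|\xi'\cdot y'|\le C_2W\quad\text{for all }y'\in\Gamma(h).
\end{equation}
Since $\Gamma(h)\supset B_{c\sqrt h}$, this gives $|\xi'|\le CW/\sqrt h$.

It remains to bound $\xi_n$, and for this we estimate the drift $x'$. Let
\[
\zeta=\pm\frac{h\xi'}{C_2W},\qquad\lambda=\sqrt{H/h}\ge1.
\]
By \eqref{W1} and \eqref{dual}, we have $\gamma^*(\zeta)\le h$, so $\lambda^2\gamma^*(\zeta)\le H$. Note that $t=G(0)(|u(x)|+v(x))$. Therefore \eqref{Gu}, Lemma~\ref{growth}(i) and Lemma~\ref{slope} give
\begin{align*}
\lambda\zeta\cdot x'&\le\gamma^*(\lambda\zeta)+G(0)v(x)+\big(G(0)-G(\lambda\zeta)\big)|u(x)|\\
&\le C\big(H^{1-\sigma}+tH^\theta\big).
\end{align*}
Using both signs of $\zeta$ and $h\le H$, we conclude that
\[
t|\xi_n|\le|\xi\cdot x|+|\xi'\cdot x'|\le\frac{CW}{\sqrt h}\big(H^{1/2-\sigma}+tH^{\theta-1/2}\big).
\]
Since $|\xi|=1$, it follows that
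\[
\frac h{W^2}\le C\big(1+t^{-2}H^{1-2\sigma}+H^{2\theta-1}\big).
\]
Together with Step 1, this proves \eqref{hess2}.
\end{proof}

The necessity of the cap condition comes from a volume comparison.

\begin{lem}\label{lower}
Suppose that $u$ is Lipschitz, and let $v=u+a_\nu x_n$ in adapted coordinates. Let $x=(x',t)\in\Om$ with $t$ small. If $|u(x)|\ge ct$ and $v(x)\le H\le t/2$, then
\[
t^{p+2}|\Gamma(H)|^2\le CH^n.
\]
\end{lem}

\begin{proof}
Let $R$ be the convex hull of $x$ and $\Gamma(H)\times\{H\}\subset\overline\Om$. Then $|R|\ge ct|\Gamma(H)|$, and $0\le v\le CH$ on $R$. On $\frac12(x+R)$ we have $|u|\ge|u(x)|/2$, so $\det D^2v\ge ct^p$ there. Apply (B) to this set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Observe that $\alpha<\beta_*$ if and only if $\vartheta_\alpha<\vartheta(\Om)$, and similarly for the reverse inequalities. Observe also that \eqref{hess} implies $u\in C^{1,\alpha}(\overline\Om)$, by the Hardy--Littlewood lemma.

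(i) If $\alpha<1$, choose $\alpha_1$ with $\alpha<\alpha_1<\min\{\beta_*,1\}$. Lemma~\ref{margin} gives $(\mathrm C_{\alpha_1})$, so Proposition~\ref{improve}(i) gives $(\mathrm M_\beta)$ for some $\beta\in(\alpha,1)$. Both exponents in \eqref{hess2} tend to $\beta-1$ as $\sigma\to0$. Hence \eqref{hess} holds.

If $\alpha=1$, Lemma~\ref{margin} gives $(\mathrm C_{1+})$, so Proposition~\ref{improve}(iii) gives $(\mathrm M_\beta)$ for some $\beta>1$. For small $\sigma$ we have $\theta=1/2$ and $(1+\beta)(1-2\sigma)\ge2$. The right-hand side of \eqref{hess2} is then bounded.

(ii) Suppose that $u\in C^{1,\alpha}(\overline\Om)$. Then $v(0,t)\le Ct^{1+\alpha}$, uniformly in the boundary point. Lemma~\ref{lower} with $H=Ct^{1+\alpha}$ gives \eqref{cap} with $\vartheta=\vartheta_\alpha$. Hence $\alpha\le\beta_*$.

(iii) Necessity was just proved. For sufficiency, Lemma~\ref{margin} and Proposition~\ref{improve}(ii) give $(\mathrm M_\alpha)$. With $\sigma=0$ and $\beta=\alpha$, both exponents in \eqref{hess2} equal $\alpha-1$.
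\end{proof}

Corollary~\ref{cor} follows at once. For $p=n$ we have $\beta_*\ge2/n$, and $\beta_*>1$ exactly when $\vartheta(\Om)>(n-2)/4$. The Sobolev estimate comes from integrating \eqref{hess}.

\section{Obstructions from flat facets and segments}\label{sec6}

\begin{proof}[Proof of Proposition~\ref{obs}(i)]
Write $\beta=(p-n+2)/n\in(0,1]$, and suppose that $u\in C^{1,\beta}(\overline\Om)$. Choose adapted coordinates in which the facet is $F\times\{0\}$, where $F=\Gamma(0)$ and $|F|>0$. Let $v=u+ax_n$ with $a=a_{-e_n}$.

We have $Dv=0$ on the facet, so $v(x',t)\le C_1t^{1+\beta}$ for $x'\in F$ and small $t$. On the other hand, apply Lemma~\ref{lower} at a point realizing $f_{-e_n}(t)$, and use $|\Gamma(H)|\ge|F|$. This gives $v\ge cx_n^{1+\beta}$ for small $x_n$, and hence in all of $\overline\Om$ by convexity.

Fix a large number $N$. For small $t$, let $H=t^{1+\beta}$ and consider the slopes $(\zeta,q)\in\R^{n-1}\times\R$ with
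\begin{equation}\label{slopes}
|\zeta|\le NH,\qquad(C_1+1)t^\beta\le q\le(C_1+2)t^\beta.
\end{equation}
For such a slope, let $x$ maximize over $\overline\Om$ the function
\[
\Psi(x)=\zeta\cdot x'-\max_{z'\in F}\zeta\cdot z'+qx_n-v(x).
\]
Testing with a point of $F\times\{t\}$ shows that $\Psi(x)\ge H>0$. In particular, $cx_n^{1+\beta}\le v(x)\le C(NH+t^\beta)$, so $x_n\to0$ as $t\to0$, uniformly in the slope. Hence $\dist(x',F)\le1/(2N)$ for small $t$, and therefore
\[
qx_n-v(x)\ge H/2.
\]
This inequality forces $x_n\le Ct$, with $C$ independent of $N$. It also forces $x\in\Om$, because $v=ax_n\ge qx_n$ on $\p\Om$.

Thus every slope in \eqref{slopes} belongs to $\p v(\Om\cap\{x_n\le Ct\})$. By the equation, this set has measure at most $Ct^{p+1}$. But the slopes in \eqref{slopes} fill a set of measure
\[
cN^{n-1}H^{n-1}t^\beta=cN^{n-1}t^{p+1}.
\]
This is a contradiction for large $N$.
\end{proof}

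When $p<2n-2$, Lemma~\ref{margin} shows that $(\mathrm C_\beta)$ holds in this example, and the proof above uses only regularity at the boundary. So finite type cannot be dropped from Theorem~\ref{carleson}(i).

\begin{proof}[Proof of Proposition~\ref{obs}(ii)]
Write $x=(X,y,x_n)\in\R^{n-2}\times\R\times\R$ and $\omega(y)=2-y^2$. Let $\chi\ge0$ be a smooth even convex function that vanishes exactly on $[-1,1]$ and satisfies $\chi(5/4)>1$. Define
\[
\Om=\Big\{|y|<\tfrac54,\ \ \Phi(x):=\frac{|X|^2}{\omega(y)}+\chi(y)+(x_n-1)^2<1\Big\}.
\]
Since $\omega$ is concave and positive for $|y|\le5/4$, the function $\Phi$ is convex there. So $\Om$ is a smooth bounded convex domain. Let $u$ be its normalized eigenfunction.

\medskip\noindent
\emph{Step 1: $u\in C^{1,1}(\overline\Om)$.} Let $\bar x=(\bar X,\bar y,\bar x_n)\in\p\Om$. On the cap of height $h$ at $\bar x$, the concavity of $\omega$ gives
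\[
Ch\ge\Phi(x)-\Phi(\bar x)-D\Phi(\bar x)\cdot(x-\bar x)\ge(x_n-\bar x_n)^2+\frac1{\omega(y)}\Big|X-\frac{\omega(y)}{\omega(\bar y)}\bar X\Big|^2.
\]
The cap therefore lies within distance $C\sqrt h$ of a curve of bounded length. Hence $|\Gamma_{\bar x}(h)|\le Ch^{(n-2)/2}$, and Corollary~\ref{cor} applies.

\medskip\noindent
\emph{Step 2: growth near a segment.} Suppose that $u\in C^2(\overline\Om)$. The plane $\{x_n=0\}$ touches $\overline\Om$ along the segment $F=\{X=0,\ |y|\le1,\ x_n=0\}$. Let $v=u+ax_n$ with $a=a_{-e_n}$, and let $V(t)=f_{-e_n}(t)+at$. On $F$ we have $Dv=0$. Since $v=ax_n$ on $\p\Om$, we also have $D_X^2v=(a/\omega(y))I$ on $F$. By the uniqueness of the eigenfunction \cite{Le18}, $v$ is even in $X$. Hence, as $x\in\overline\Om$ approaches $F$,
\begin{equation}\label{split}
v(X,y,x_n)=v(0,y,x_n)+\Big(\frac a{2\omega(y)}+o(1)\Big)|X|^2.
\end{equation}
By \eqref{onD} and \eqref{split}, we have $|D_t|\le CtV(2t)^{(n-2)/2}$ for small $t$. So \eqref{alex} gives
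\[
\tfrac12V(2t)-V(t)\le Ct^{(n+2)/n}V(2t)^{(n-2)/n}.
\]
By dyadic summation, a bound $V\le Kt^b$ with $K\ge1$ and $2\le b\le(n+2)/2$ improves to
\[
V\le CK^{(n-2)/n}t^{(n+2+(n-2)b)/n}.
\]
Start from $V\le Ct^2$ and iterate, as in Proposition~\ref{improve}(ii). We obtain $V(t)\le Ct^{(n+2)/2}$.

The minimizer defining $V(t)$ has $X=0$. Taking convex combinations of these minimizers with points of $F$, we find
\[
0\le v(0,y,t)\le Ct^{(n+2)/2},\qquad\text{locally uniformly for }|y|<1.
\]

\medskip\noindent
\emph{Step 3: blow-up.} With $H=t^{(n+2)/2}$, let
\[
v_t(X,y,s)=H^{-1}v(\sqrt H\,X,y,ts).
\]
Then $\det D^2v_t=m(|u|/t)^n$. By Step 2, along a sequence $t\to0$ the functions $v_t$ converge locally uniformly on $\R^{n-2}\times(-1,1)\times(0,\infty)$ to a convex function of the form
\[
v_0=\varphi(y,s)+\frac{a|X|^2}{2\omega(y)}.
\]
Moreover, $|u|/t\to as$, so $\det D^2v_0=m(as)^n$ in the Aleksandrov sense. Taking the Schur complement of the $X$-block, we find that almost everywhere
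\[
m(as)^n=\Big(\frac a{\omega(y)}\Big)^{n-2}\Big(\det D^2\varphi+\frac{a|X|^2}{\omega(y)^2}\,\varphi_{ss}\Big).
\]
The left-hand side does not depend on $X$, so $\varphi_{ss}=0$ almost everywhere. Then $\det D^2\varphi\le0$, whereas the left-hand side is positive. This contradiction completes the proof.
\end{proof}

\end{document}
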